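# Matter Metrics, Masses and Yukawa Couplings from Intersecting Branes on Calabi–Yau Manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the normalized tree-level (disk) masses and Yukawa couplings of chiral matter at transverse intersections of special Lagrangian $D6$-branes in an arbitrary Calabi–Yau threefold at large volume. The one-loop determinants around a regular holomorphic strip or triangle reduce to one product of Gamma functions for each corner, whatever the curvature of the manifold and the shape of the branes. This yields the matter metric, which so far had been extrapolated from tori. For branes fixed by antiholomorphic involutions we also obtain its first $\alpha'$ correction, which is linear in the Riemann tensor at the intersection. On tori the result is exact and covers branes whose relative rotations do not commute. As an example we give a Yukawa coupling on the Fermat quintic in closed form.

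## 1. Introduction

Type IIA vacua with intersecting $D6$-branes give a geometric account of chiral matter. The chiral multiplets sit at the intersection points [1], and their superpotential is generated by holomorphic disks with corners at these points [2,3]. To turn a count of disks into a mass or a Yukawa coupling one has to normalize the fields. This requires their Kähler metric, which is not protected by holomorphy.

For branes that factorize on $T^2\times T^2\times T^2$, this metric was obtained from disk amplitudes by Lüst, Mayr, Richter and Stieberger [4]. The corresponding Yukawa couplings follow from four-twist correlators [4,5,6]. Bertolini, Billò, Lerda, Morales and Russo [7] extended the metric to oblique fluxes on a general torus. They noted that non-renormalization of the superpotential would force the three-point function of non-abelian twist fields to take a simple form, and left its direct computation open. Further work treated the field theory limit [8], commuting twists [9], instanton sums on non-factorizable lattices [10], and the classical solutions for some non-abelian twists [11].

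Much less is known on curved manifolds. The closest work is by Casas, Ibáñez and Marchesano [12]. They inferred from the toroidal results and a locality argument that the same Gamma functions should appear on any Calabi–Yau manifold, while noting that explicit computations existed only for toroidal orbifolds. The difficulty is that the fluctuation determinants are non-local functionals of the curvature along the whole disk.

The aim of this paper is to compute these determinants in general, and then to go one order further in $\alpha'$. For canonically normalized fields the renormalizable superpotential consists of terms $m\,C_1C_2$ and $Y\,C_1C_2C_3$. Let

$$\mathcal W_n=\sum_u \pm\, e^{-S(u)+i\vartheta(u)},\qquad S(u)=\frac1{2\pi\alpha'}\int u^*\omega \tag{1.1}$$

be the usual sum over holomorphic strips ($n=2$) or triangles ($n=3$) with corners at the given intersections. The phase $\vartheta$ comes from the $B$-field and the Wilson lines. We assume that the disks are regular, in the sense of section 2.2. We find

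$$m=\frac{1}{\sqrt{2\pi\alpha'}}\,\frac{\mathcal W_2}{\sqrt{\mathcal N_1\mathcal N_2}},\qquad Y=\sqrt2\,(2\pi)^{5/4}g_s^{1/2}\,\frac{\mathcal W_3}{\sqrt{\mathcal N_1\mathcal N_2\mathcal N_3}}. \tag{1.2}$$

Here $g_s$ is the ten-dimensional string coupling. For an intersection $p$ with angles $\pi\theta_j$, in a geometry of size $r$,

$$\mathcal N_p=\prod_{j=1}^3\left[\frac{\Gamma(\theta_j)}{\Gamma(1-\theta_j)}\right]^{1/2}\Big(1+\alpha' c_p+O(\alpha'^2/r^4)\Big),\qquad c_p=O(r^{-2}). \tag{1.3}$$

The leading term holds for arbitrary special Lagrangian branes. We call a brane *real* if it is a component of the fixed locus of an antiholomorphic isometric involution. For real branes we obtain

$$c_p=\frac{\pi}{4}\sum_{j,k:\ \theta_j=\theta_k}R_{j\bar kj\bar k}(p)\,\cot\pi\theta_j . \tag{1.4}$$

The leading term of $Y$ establishes the form proposed in [12]. For flat $D6$-branes it is exact and gives the non-abelian coupling anticipated in [7]. To our knowledge the mass formula and the correction (1.4) are new. The latter shows that the normalization depends on more than the angles.

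The determinant formula of section 3.2 is proved as a statement about operators. Its application, and the derivation of (1.4), use the standard framework of $N=2$ sigma-model perturbation theory. The formulae hold instanton by instanton. Exponentially small corrections to the kinetic terms, including mixing between different intersection points, are left out.

Several ingredients are borrowed. The doubled world-sheet is that of $tt^*$ geometry [13], and the heat-trace identity is the one behind the Atiyah–Patodi–Singer theorem [14]. Open string ground states are treated as in Witten's Morse theory [15], whose finite-dimensional prefactors were found in [16]. Gamma functions arise from similar mode products in [17].

Section 2 reduces the couplings to Gaussian integrals around holomorphic disks, and section 3 evaluates these integrals. In section 4 we extract the matter metric and compute its curvature correction. Section 5 treats tori and the quintic, and section 6 contains our conclusions. An estimate and an integral are deferred to appendices A and B.

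## 2. Disk amplitudes and holomorphic polygons

Let $X$ be a Calabi–Yau threefold with Ricci-flat metric, complex structure $J$, Kähler form $\omega$ and holomorphic three-form $\Omega$. The branes wrap smooth cycles calibrated by $\mathrm{Re}\,\Omega$ and carry flat $U(1)$ connections. We take $r\gg\sqrt{\alpha'}$ at fixed angles. Tadpole cancellation plays no role at disk level.

### 2.1. Matter fields and their vertex operators

Consider a string that runs from a brane $L$ at $\sigma=0$ to a brane $L'$ at $\sigma=\pi$, near a transverse intersection $p$. In suitable unitary coordinates $z^j$,

$$T_pL=\mathbb R^3,\qquad T_pL'=\mathrm{diag}(e^{i\pi\theta_j})\,\mathbb R^3,\qquad 0<\theta_j<1 . \tag{2.1}$$

The calibration condition makes $\sum_j\theta_j$ an integer, and exchanging the branes replaces $\theta_j$ by $1-\theta_j$. We orient the string so that

$$\theta_1+\theta_2+\theta_3=1 . \tag{2.2}$$

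This sector contains the massless chiral multiplet $C_p$. The oscillators are the eigenfunctions of $A=-i\partial_\sigma$ with the boundary conditions (2.1):

$$z^j(\sigma)=\frac1{\sqrt\pi}\sum_{\lambda\in\theta_j+\mathbb Z}x_\lambda\,e^{i\lambda\sigma},\qquad x_\lambda\in\mathbb R . \tag{2.3}$$

No eigenvalue $\lambda$ vanishes, so there is a unique Ramond ground state $|p\rangle$. Its $U(1)$ charge is $\sum_j(\theta_j-\frac12)=-\frac12$.

Write the $U(1)$ current as $i\sqrt3\,\partial H$. Because all branes have the same phase, $H$ is a free field with the same boundary condition on each of them [18]. The internal vertex operators of the scalar and the fermion are $e^{iH/\sqrt3}\hat\Phi_p$ and $e^{-iH/2\sqrt3}\hat\Phi_p$, with the same $\hat\Phi_p$. The Yukawa amplitude is therefore $\langle\hat\Phi_1\hat\Phi_2\hat\Phi_3\rangle$ times correlators of $H$, of the ghosts and of the space-time fields.

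The A-twisted amplitude $Z_3$ of the three normalized states $|p_i\rangle$ is also $\langle\hat\Phi_1\hat\Phi_2\hat\Phi_3\rangle$ times a correlator of $H$. None of these free correlators depends on $X$ or on the branes. The disk carries a factor $g_s^{-1}$, and each canonically normalized field a factor $g_s^{1/2}$.

For the mass we use $\alpha'm^2=L_0-c/24\propto\{Q,Q^\dagger\}$, where $Q$ is the supercharge preserved by the twist. Thus $m$ is proportional to the matrix element $Z_2$ of $Q$ between $|p_1\rangle$ and the conjugate of $|p_2\rangle$. Altogether

$$Y=\kappa_3\,g_s^{1/2}Z_3,\qquad m=\kappa_2\,\alpha'^{-1/2}Z_2 , \tag{2.4}$$

with constants $\kappa_n$ that are the same for all geometries.

### 2.2. Fluctuations around an instanton

Let $\Sigma$ be a disk with $n$ boundary punctures. We fix once and for all a metric on it with geodesic boundary, in which each puncture is a flat end $\tau\ge0$, $0\le\sigma\le\pi$ with complex coordinate $e^{-\tau+i\sigma}$. For $n=2$ it is the infinite strip. The bosonic action is

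$$\frac1{2\pi\alpha'}\int X^*\omega+\frac1{4\pi\alpha'}\int\big|\partial_\tau X-J\partial_\sigma X\big|^2 . \tag{2.5}$$

The first term is topological. The second, together with the fermion terms, is $Q$-exact, so the twisted amplitudes localize on holomorphic maps $u$ [19]. Around such a map the quadratic action is proportional to

$$\|D\xi\|^2+\langle\rho,D\chi\rangle,\qquad D=\nabla_\tau-J\nabla_\sigma . \tag{2.6}$$

The boson $\xi$ and the fermion $\chi$ are sections of $u^*TX$ that are tangent to the branes along the boundary. The fermion $\rho$ is a $(0,1)$-form with the adjoint boundary condition. We regard $D$ as a real operator and put

$$\Delta_0=D^\dagger D,\qquad \Delta_1=DD^\dagger .$$

The curvature of $X$ enters these operators in the bulk, and the second fundamental forms of the branes enter their boundary conditions.

On the $i$-th end $u$ tends to $p_i$ exponentially fast [20]. In a suitable frame, $D=\partial_\tau+A_i$ there, up to exponentially small terms. Since $\Omega$ has constant phase along the branes, the index of $D$ is $3-\sum_{i,j}\theta^{(i)}_j=3-n$ [21]. We call $u$ *regular* if $D$ is surjective. For a regular triangle $D$ is then invertible.

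For a regular strip the kernel of $D$ is spanned by the translation mode. We remove it as in [15], by computing $Z_2$ from an insertion of $[Q,F]$, where $F$ equals $0$ at one corner and $1$ at the other. Let $\ell(X)$ be a function on the target, smeared over a compact region inside the strip, which has opposite signs at the two corners. Choose $F=\frac12+\frac12\,\mathrm{erf}(\ell/\sqrt{4\pi\alpha'})$. Then

$$[Q,F]\propto e^{-\ell^2/4\pi\alpha'}\,d\ell(\chi).$$

The insertion selects the translates of $u$ on which $\ell$ vanishes. For generic $\ell$ these are simple zeros, and their signs add up to $\pm1$. At each of them the insertion has the effect of replacing $D$ in (2.6) by

$$\xi\mapsto\big(D\xi,\ d\ell(\xi)\big), \tag{2.7}$$

with one extra Grassmann variable added to $\rho$. The operator (2.7) is invertible. For strips, $D$ will denote this operator from now on.

In both cases the sign of $\det D$ is the orientation sign in (1.1) [21]. It remains to find the modulus $Z(u)$ of the Gaussian integral.

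### 2.3. Independence of the scheme

A shift of the area of relative order $\alpha'/r^2$ would compete with $Z(u)$. No such shift occurs. The bulk metric is first corrected at order $\alpha'^3$ [22], and the brane equations at order $\alpha'^2$ [23]. The resulting change in $S(u)$ is $O(\alpha'/r^2)$.

Two regularizations of the one-loop integral differ by local covariant counterterms. Those that depend on $u$ are the pull-backs of the Ricci tensor and the Ricci form, and the boundary couplings to the mean curvature vector. They all vanish here. The others depend only on $\Sigma$ and can be absorbed in $\kappa_n$. We may therefore use zeta functions.

## 3. One-loop determinants and normalization of the couplings

### 3.1. The doubled world-sheet

As usual for asymptotic states, we switch off the exponentially small terms in $D$ beyond some $\tau=\tau_0$, and send $\tau_0\to\infty$ at the end. The operator stays invertible for large $\tau_0$. The result below will not depend on $\tau_0$.

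Cut all ends at $\tau=T$. The path integral on the remaining surface prepares a state $\Psi_T$. The ground states have zero energy and are separated by a gap, so $\|\Psi_T\|^2\to Z(u)^2$ as $T\to\infty$, with the ground states correctly normalized.

The norm $\|\Psi_T\|^2$ is the path integral on the compact surface obtained by gluing the cut world-sheet to its mirror image. The bosonic operator $B_T$ on this surface equals $\Delta_0$ on both halves.

For the fermions, conjugation exchanges $\chi$ and $\rho$. Their operator $\hat D$ is therefore $D$ on the first half and $D^\dagger$ on the second. The two pieces fit together, because the reflection $\tau\to2T-\tau$ turns $D^\dagger=-\partial_\tau+A$ into $\partial_\tau+A$. Thus $F_T=\hat D^\dagger\hat D$ equals $\Delta_0$ on the first half and $\Delta_1$ on the second. We arrive at

$$Z(u)^4=\lim_{T\to\infty}\frac{\det F_T}{\det B_T}. \tag{3.1}$$

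### 3.2. The ratio of determinants

Let $k(t)$ be the integral over $\Sigma$ of the difference between the diagonal heat kernels of $\Delta_0$ and $\Delta_1$. For (2.7) the trace includes the extra one-dimensional summand. In appendix A we show that this integral converges, that $k(t)$ decays exponentially as $t\to\infty$, and that

$$\lim_{T\to\infty}\ln\frac{\det F_T}{\det B_T}=\frac{d}{ds}\bigg|_{s=0}\frac1{\Gamma(s)}\int_0^\infty dt\,t^{s-1}k(t). \tag{3.2}$$

The right side is defined by analytic continuation in $s$.

The function $k(t)$ can be found exactly. Let $\beta(\tau)$ be a cutoff that equals $1$ on the compact part of $\Sigma$ and drops to $0$ far out on each end. We use $D^\dagger e^{-t\Delta_1}=e^{-t\Delta_0}D^\dagger$ and the cyclicity of the trace:

$$\begin{aligned}\frac d{dt}\Big(\mathrm{Tr}\,\beta e^{-t\Delta_0}-\mathrm{Tr}\,\beta e^{-t\Delta_1}\Big)&=\mathrm{Tr}\big(D^\dagger\beta D-\beta D^\dagger D\big)e^{-t\Delta_0}\\&=-\mathrm{Tr}\,\beta' De^{-t\Delta_0}.\end{aligned} \tag{3.3}$$

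Multiplication by $\beta$ preserves the boundary conditions, so no further terms arise. The last trace is supported far out on the ends. As the cutoff is removed, the kernel of $De^{-t\Delta_0}$ on the diagonal can be replaced by that of the infinite strip. Since $\int\beta'd\tau=-1$ on each end, we get

$$k'(t)=\sum_\lambda\int\frac{dq}{2\pi}\,(iq+\lambda)\,e^{-t(q^2+\lambda^2)}=\frac1{\sqrt{4\pi t}}\sum_\lambda\lambda\,e^{-t\lambda^2}. \tag{3.4}$$

The sum runs over the spectra of all the $A_i$. Integrating from $t=\infty$ gives

$$k(t)=-\frac12\sum_\lambda\mathrm{sgn}\,\lambda\ \mathrm{erfc}\big(|\lambda|\sqrt t\big). \tag{3.5}$$

All information about the interior of the disk has dropped out.

Now use $\int_0^\infty t^{s-1}\mathrm{erfc}(a\sqrt t)\,dt=a^{-2s}\,\Gamma(s+\frac12)/(s\sqrt\pi)$. The Mellin transform in (3.2) becomes

$$-\frac{\Gamma(s+\frac12)}{2\sqrt\pi\,\Gamma(s+1)}\,\eta(2s),\qquad \eta(s)=\sum_{i,j}\Big[\zeta(s,\theta_j^{(i)})-\zeta(s,1-\theta_j^{(i)})\Big], \tag{3.6}$$

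where $\zeta(s,\theta)$ is the Hurwitz function. Its derivative at $s=0$ is $\eta(0)\ln2-\eta'(0)$. With $\zeta(0,\theta)=\frac12-\theta$ and $\zeta'(0,\theta)=\ln\big(\Gamma(\theta)/\sqrt{2\pi}\big)$ we obtain

$$\lim_{T\to\infty}\frac{\det F_T}{\det B_T}=\prod_{i=1}^n\prod_{j=1}^3 2^{\,1-2\theta_j^{(i)}}\,\frac{\Gamma(1-\theta_j^{(i)})}{\Gamma(\theta_j^{(i)})}. \tag{3.7}$$

This holds for every invertible operator of the kind described in section 2.2. In particular, the rotations at different corners need not commute. By (2.2) the powers of $2$ multiply to the constant $2^n$. Inserting (3.7) into (3.1) and (2.4) gives (1.2) and the leading term of (1.3), up to the two universal constants.

### 3.3. The overall constants

We fix the constants with nearly parallel branes in flat space, which are described by seven-dimensional super Yang–Mills theory. The Born–Infeld action gives $-\mathrm{Tr}F^2/4g_7^2$ with $g_7^2=(2\pi)^4g_s\alpha'^{3/2}$.

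Write the separation of two branes as $2\pi\alpha'\nabla f$. The canonically normalized chiral fields form a matrix-valued one-form $\phi$, with superpotential (cf. [24])

$$\int\mathrm{Tr}\Big(\tfrac12\,\phi\wedge d_f\phi+\tfrac{\sqrt2\,g_7}{3}\,\phi\wedge\phi\wedge\phi\Big),\qquad d_f=d+df\wedge . \tag{3.8}$$

The cubic coefficient is the standard one of $N=4$ Yang–Mills theory.

Take $\theta=(\epsilon_1,\epsilon_2,1-\epsilon_3)$ with small $\epsilon_j$. The Hessian $M$ of $f$ has eigenvalues $\mu_1,\mu_2,-\mu_3$, where $\mu_j=\epsilon_j/2\alpha'$. Let $v$ be its unit eigenvector with negative eigenvalue. The normalized zero mode is

$$\psi=\big(\det|M|/\pi^3\big)^{1/4}e^{-x\cdot|M|x/2}\ v\cdot dx .$$

We also put $\nu=(\mu_1\mu_2/\mu_3)^{1/4}$. For small angles $\nu\simeq(2\alpha')^{-1/4}\mathcal N^{-1/2}$.

For three planes through one point we have $M_1+M_2+M_3=0$. Since $|M_i|=M_i+2\mu_3^{(i)}v_iv_i^T$, it follows that

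$$\det\sum_i|M_i|=8\,\mu_3^{(1)}\mu_3^{(2)}\mu_3^{(3)}\,\det(v_1,v_2,v_3)^2 .$$

The Gaussian overlap is then

$$\int\psi_1\wedge\psi_2\wedge\psi_3=\pm\pi^{-3/4}\nu_1\nu_2\nu_3 . \tag{3.9}$$

The only triangle is the constant one, so $\mathcal W_3=\pm1$. Hence the constant in $Y$ is $\sqrt2\,g_7(2\pi\alpha')^{-3/4}=\sqrt2\,(2\pi)^{5/4}g_s^{1/2}$.

For the mass, a holomorphic strip degenerates to a gradient line of $f$, with $S(u)=|\Delta f|$. Suppose that a single transverse gradient line joins critical points of index one and two. The Helffer–Sjöstrand formula [16] states that, to leading order, the matrix element of $d_f$ between the normalized low-lying forms is

$$\pm\pi^{-1/2}\nu_1\nu_2\,e^{-|\Delta f|}. \tag{3.10}$$

Here $\nu_2$ is computed from $-f$. This gives the constant $(2\pi\alpha')^{-1/2}$ in (1.2).

Only two numbers were fitted. The agreement of (3.9) and (3.10) with the angle dependence of (3.7), including the case of non-commuting $M_i$, is an independent check.

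## 4. Twisted matter metric

### 4.1. Comparison with supergravity

Let $\mathcal V$ be the volume of $X$ in string units, and let $e^{\phi_4}=g_s\mathcal V^{-1/2}$. In Planck units, (1.2) reads

$$m\propto e^{\phi_4}\frac{\mathcal W_2}{\sqrt{\mathcal N_1\mathcal N_2}},\qquad Y\propto e^{\phi_4/2}\,\mathcal V^{1/4}\frac{\mathcal W_3}{\sqrt{\mathcal N_1\mathcal N_2\mathcal N_3}} .$$

In supergravity a coupling of order $n$ equals $e^{\hat K/2}W_n\prod_iG_i^{-1/2}$. Here $\hat K$ is the closed string Kähler potential and $G_i$ is the matter metric. Choose the fields so that $W_n$ is a constant multiple of $\mathcal W_n$, and take $G_p/\mathcal N_p$ to be the same for all $p$. The two equations then give

$$G_p\propto e^{\phi_4}\,\mathcal V^{-1/2}\,\mathcal N_p,\qquad e^{\hat K}\propto e^{4\phi_4}\,\mathcal V^{-1}. \tag{4.1}$$

The second relation is the known bulk Kähler potential. It was not used as input, so it checks the mass formula against the Yukawa coupling. At leading order the first relation is the metric proposed in [12].

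These couplings determine $G_p$ only up to rescalings of the fields that leave all of them unchanged. On a factorized torus the angle-dependent powers of the Kähler moduli found in [4] are such a rescaling. We do not determine their analogue here.

### 4.2. Dependence on the target metric

To go beyond one loop we use the Hamiltonian description [15,19]. States are differential forms on the space of paths from $L$ to $L'$. The fermion $\chi^m(\sigma)$ acts by exterior multiplication and its adjoint $\bar\chi^m(\sigma)$ by contraction. The supercharge is $Q=d+df\wedge$, where $2\pi\alpha'f$ is now the symplectic area swept out by the path.

Vary the target metric by $\delta g$, keeping $\omega$ and the branes fixed. This leaves $Q$ unchanged and changes the twisted action by a $Q$-exact term. The amplitudes of fixed $Q$-cohomology classes are therefore unchanged. The amplitudes of normalized states change only through the norms of these classes, and these norms are the factors $\mathcal N_p$ in (1.2).

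At fixed class, the ground state changes by a $Q$-exact vector, which is orthogonal to it. Only the explicit variation of the inner product of forms remains:

$$\delta\ln\mathcal N_p=\langle p|\,\mathcal O\,|p\rangle,\qquad \mathcal O=\frac12\int_0^\pi d\sigma\ \delta g_{mn}(X)\,[\bar\chi^m,\chi^n]. \tag{4.2}$$

In perturbation theory $|p\rangle$ is concentrated at $p$. Hence $\mathcal N_p$ depends only on the geometry near $p$.

The same reasoning applies to the overall coefficient of the $Q$-exact part of the action, which counts loops. If the metric and the branes are flat near the corners, the ground states are free to all orders. In that case the result of section 3 has no higher-loop corrections.

In the free theory $f=\sum_\lambda\lambda x_\lambda^2/4\pi\alpha'$. The ground state is $\exp(-\sum_\lambda|\lambda|x_\lambda^2/4\pi\alpha')$ times the product of all $dx_\lambda$ with $\lambda<0$. Therefore

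$$\langle x_\lambda^2\rangle=\frac{\pi\alpha'}{|\lambda|},\qquad \big\langle[\bar\chi_\lambda,\chi_\lambda]\big\rangle=\mathrm{sgn}\,\lambda . \tag{4.3}$$

As a check, take $\delta g$ constant and compatible with (2.2). The eigenvalues shift by $\delta\lambda=-\lambda\,\delta g_{\lambda\lambda}$, so (4.2) gives

$$\delta\ln\mathcal N_p=-\frac12\sum_\lambda\frac{\delta\lambda}{|\lambda|}=\frac12\sum_j\left[\frac{\Gamma'(\theta_j)}{\Gamma(\theta_j)}+\frac{\Gamma'(1-\theta_j)}{\Gamma(1-\theta_j)}\right]\delta\theta_j .$$

The divergence cancels because $\sum_j\delta\theta_j=0$. This is the variation of the leading term of (1.3). It has the form of the differential equation obtained in [4] from the amplitude with one closed string modulus.

### 4.3. The curvature correction

Now let the branes be real. Their positions receive no $\alpha'$ corrections, since a displacement would be odd under the involution. The bulk metric is not corrected at the order we need.

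In Kähler normal coordinates at $p$ the involutions act antilinearly, so the branes are exactly the planes (2.1). The metric is $\partial_j\partial_{\bar k}K\,dz^jd\bar z^k$, with

$$K=|z|^2+\varphi,\qquad \varphi=-\tfrac14R_{j\bar kl\bar m}\,z^j\bar z^kz^l\bar z^m+O(|z|^5). \tag{4.4}$$

This fixes our convention for the curvature. The function $\varphi$ is invariant under both involutions. The first makes the components of $R$ real. Their product is the rotation $z^j\to e^{2\pi i\theta_j}z^j$, which implies

$$R_{j\bar kj\bar k}=0\quad\text{unless}\quad\theta_j-\theta_k\in\{0,\pm\tfrac12\}. \tag{4.5}$$

Switch $\varphi$ off near each corner with a radial cutoff. This does not change the complex structure or the holomorphic disks. The branes stay Lagrangian and the areas stay the same, because $d^c$ of an invariant function vanishes along a fixed locus. For the modified metric the one-loop result is exact in perturbation theory. We then switch $\varphi$ on again and use (4.2). There is no cubic term in (4.4), so the order $\alpha'$ comes from first-order perturbation theory in the quartic term.

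The change of coordinates $z^j\to z^j+\frac12\partial_{\bar j}\varphi$ brings $\omega$ back to its flat form, and it maps each brane to itself. In the new coordinates the perturbation is

$$\delta g=-\mathrm{Re}\big(\partial_j\partial_k\varphi\ dz^jdz^k\big). \tag{4.6}$$

Introduce

$$P_j(\sigma)=\sum_{\lambda\in\theta_j+\mathbb Z}\frac{e^{2i\lambda\sigma}}{|\lambda|}.$$

By (2.3) and (4.3), the bosonic contraction is $\langle z^jz^k\rangle=\alpha'\delta^{jk}P_j$. The fermionic contraction that multiplies $\partial_j^2\varphi$ is $\pi^{-1}\sum_\lambda\mathrm{sgn}\lambda\,e^{2i\lambda\sigma}=P_j'/2\pi i$. The function $\partial_j^2\varphi$ contains only $\bar z\bar z$, so the divergent contraction $\langle z\bar z\rangle$ does not occur, and

$$\langle\partial_j^2\varphi\rangle=-\frac{\alpha'}2\sum_kR_{j\bar kj\bar k}\,\bar P_k .$$

Inserting these expressions into (4.2) gives

$$\delta\ln\mathcal N_p=\frac{\alpha'}{8\pi}\sum_{j,k}R_{j\bar kj\bar k}\,I_{jk},\qquad I_{jk}=\int_0^\pi d\sigma\ \mathrm{Im}\big(\bar P_kP_j'\big). \tag{4.7}$$

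There are no contact terms to add. In the bulk they would involve the Ricci tensor at $p$, which vanishes throughout the interpolation. At an endpoint they would be functions of $X$ on the brane. But the involution of that brane, combined with $\chi\leftrightarrow\bar\chi$, is a symmetry of the boundary condition. The operator $\mathcal O$ is odd under it, whereas any function of the endpoint is even.

In appendix B we show that the integrals allowed by (4.5) converge, and that

$$I_{jk}=\begin{cases}2\pi^2\cot\pi\theta_j,&\theta_j=\theta_k,\\[2pt]0,&\theta_j-\theta_k=\pm\frac12 .\end{cases} \tag{4.8}$$

Equations (4.7) and (4.8) give the correction (1.4).

The pole at small angles can be checked in field theory. Take two geodesics that cross at a small angle $\pi\theta$ on a surface of Gaussian curvature $\varkappa=2R_{1\bar11\bar1}$. Their separation is $\pi\theta\,(x-\varkappa x^3/6+\dots)$, so

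$$2f=\frac{\theta}{\alpha'}\Big(\frac{x^2}2-\frac{\varkappa x^4}{24}+\dots\Big).$$

The norm $\int e^{-2f}dx$ of the zero mode acquires the factor $1+\alpha'\varkappa/8\theta$. This agrees with (1.4) in sign and coefficient.

## 5. Tori and the quintic

### 5.1. Non-commuting angles on $T^6$

Take three flat special Lagrangian branes on any flat $T^6$, with (2.2) at each corner. No factorization is assumed. A topological sector is a choice of lifts $\tilde p_1,\tilde p_2,\tilde p_3\in\mathbb C^3$ of the corners, modulo a common lattice shift, such that each side is parallel to its brane. The corners are ordered along the boundary of the disk.

If $D\xi=0$, then $\int|d\xi|^2=2\int\xi^*\omega$. This vanishes by Stokes' theorem, because $\omega(\xi,d\xi)$ is zero on linear Lagrangian planes. So $D$ is injective, and since its index is zero it is invertible.

The Cauchy–Riemann equation is linear here. Each sector therefore contains exactly one holomorphic triangle, and this triangle is regular. Its area is topological and can be evaluated on the planar triangle with the same corners. The path integral is Gaussian, so the result is exact in $\alpha'$:

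$$Y=\sqrt2\,(2\pi)^{5/4}g_s^{1/2}\prod_{i,j=1}^3\left[\frac{\Gamma(1-\theta^{(i)}_j)}{\Gamma(\theta^{(i)}_j)}\right]^{1/4}\sum_{\tilde p}\pm\exp\left(-\frac{\omega(\tilde p_2-\tilde p_1,\tilde p_3-\tilde p_1)}{4\pi\alpha'}+i\vartheta\right). \tag{5.1}$$

The quantum factor depends only on the eigenvalues of the three rotations, and not on the relative position of their eigenplanes. This is the structure anticipated in [7]. It applies also to the oblique flux backgrounds that are T-dual to such branes.

For factorized branes the three angles in each plane are $\theta,\nu,1-\theta-\nu$. Then (5.1) reproduces the factor with exponent $1/4$ found in [4].

### 5.2. Real branes on the Fermat quintic

Let $X$ be the quintic $\sum_jz_j^5=0$, and let $t$ be the area of a line in it. The loci

$$L(k)=\{z\in X:\ z_j\in e^{i\pi k_j/5}\,\mathbb R\}$$

are real branes with the topology of $\mathbb{RP}^3$ [25]; their Floer cohomology was studied in [26]. Those with $\sum_jk_j\equiv0$ mod $5$ are mutually supersymmetric. We choose

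$$L_1=L(1,0,0,2,2),\qquad L_2=L(0,0,0,0,0),\qquad L_3=L(0,-1,0,-2,-2).$$

Consider the map from the upper half plane

$$u(\zeta)=\big(\zeta^{1/5}:(1-\zeta)^{1/5}:-1:0:0\big). \tag{5.2}$$

It sends $(-\infty,0)$, $(0,1)$ and $(1,\infty)$ to $L_1$, $L_2$ and $L_3$. Across the three corners, $k$ jumps by $(1,0,0,2,2)$, $(0,1,0,2,2)$ and $(0,0,1,2,2)$, modulo $5$ and a common shift. The three vanishing coordinates are local coordinates at each corner, so every corner has

$$\theta=\big(\tfrac15,\tfrac25,\tfrac25\big).$$

The angles of (5.2) itself add up to $3\pi/5$, so no toroidal formula applies to this triangle. Each pair of branes has one further intersection, at $(0:0:0:1:-1)$. It carries the conjugate representation and cannot mix with our fields in the kinetic terms.

To see that $u$ is regular, let $\delta z$ lie in the kernel of $D$, with $\delta z_3=0$. The boundary conditions and Schwarz reflection give $\delta z_4=\zeta^{2/5}(1-\zeta)^{2/5}h(\zeta)$ with $h$ entire. Decay at the third corner requires $\delta z_4=o(|\zeta|^{1/5})$, so $h=0$. In the same way $\delta z_5=0$. What remains is tangent to the curve. It is an infinitesimal automorphism of the half plane that fixes three boundary points, and therefore vanishes. Since the index is zero, $D$ is invertible.

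Next we show that $u$ is the leading instanton. The map $w=(z_1^5:\dots:z_5^5)$ sends all three branes into $\mathbb{RP}^4$. By reflection, the image of any holomorphic triangle with these corners extends to a real rational curve of some degree $d\ge1$.

Normalize the Fubini–Study form to unit area on lines. Then $\omega$ and $\frac t5w^*\omega_{FS}$ differ by $dd^c$ of a function that is invariant under the involutions. They have the same integral over the triangle, whose area is therefore $dt/10$.

For $d=1$ the curve must be the line through the images of the three corners. The fifth roots are then fixed by reality on $(0,1)$. So (5.2) is the unique triangle of least area, and this area is $t/10$.

Finally, at a corner we may permute the three vanishing coordinates and multiply them by fifth roots of unity. These isometries give $R_{j\bar kj\bar k}=\frac12\varkappa_0\,\delta_{jk}$. Here $\varkappa_0$ is the holomorphic sectional curvature along a coordinate axis, and it is the same at all three corners. Equations (1.2)–(1.4) yield

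$$\begin{aligned}|Y|={}&\sqrt2\,(2\pi)^{5/4}g_s^{1/2}\left[\frac{\Gamma(\frac45)\,\Gamma(\frac35)^2}{\Gamma(\frac15)\,\Gamma(\frac25)^2}\right]^{3/4}e^{-t/20\pi\alpha'}\\&\times\left[1-\frac{3\pi\alpha'\varkappa_0}{16}\Big(\cot\frac\pi5+2\cot\frac{2\pi}5\Big)+O\Big(\frac{\alpha'^2}{t^2}\Big)\right].\end{aligned} \tag{5.3}$$

The leading term requires no knowledge of the Ricci-flat metric. The first correction requires only the number $\varkappa_0$.

## 6. Conclusions

We have determined the normalized disk-level masses and Yukawa couplings (1.2) for transversely intersecting special Lagrangian branes. The bosonic and fermionic determinants around a regular instanton cancel up to the derivative at zero of an eta function, which is a sum over the corners. As a result the Gamma functions found in [4] for factorized tori give the leading matter metric (4.1) on every Calabi–Yau threefold. For flat branes with arbitrary non-commuting angles they give the exact coupling (5.1). For real branes the first curvature correction is (1.4).

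Several cases remain open. For branes that are not real, $c_p$ should also involve the second fundamental forms, and the $\alpha'^2$ displacement of the branes contributes at the same order. We have not treated intersections along curves, families of holomorphic disks, or couplings of more than three fields. Formula (3.7) holds for any number of corners, which suggests that the same factors $\mathcal N_p$ normalize the higher couplings as well.

## Appendix A. The limit of long necks

We derive (3.2). The operators involved are $\Delta_0$, $\Delta_1$, $B_T$, $F_T$, and $-\partial_\tau^2+A_i^2$ on the infinite strips. They are non-negative operators of Laplace type with local elliptic boundary conditions. In the case (2.7) they also have a smooth finite-rank part, supported away from the ends. Below, $C$ and $c$ are positive constants independent of $T$ and $t$. Related limits are studied in [27].

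We need two estimates. The first follows from finite propagation speed for the wave equation [28]. If two of the operators agree within a distance $d\ge1$ of a point, their heat kernels on the diagonal at that point differ by at most

$$Ce^{-d^2/Ct}. \tag{A.1}$$

The second is a uniform gap. The operators $\Delta_0$ and $\Delta_1$ are bounded below by some $c>0$, because $D$ is invertible. On the doubled surface choose functions with $b_1^2+b_2^2=1$ and $|db_a|\le C/T$, where $b_a$ is supported on the $a$-th half together with the necks. For either $B_T$ or $F_T$, with quadratic form $\mathcal E$, we have

$$\mathcal E(\xi)=\sum_a\mathcal E(b_a\xi)-\sum_a\big\||db_a|\,\xi\big\|^2\ge\Big(c-\frac{C}{T^2}\Big)\|\xi\|^2 ,$$

since each $b_a\xi$ can be regarded as a section on $\Sigma$. Hence, for large $T$ and after decreasing $c$, all diagonal heat kernels are bounded by

$$Ce^{-ct}\qquad(t\ge1). \tag{A.2}$$

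On an end of $\Sigma$, both $\Delta_0$ and $\Delta_1$ agree with the strip operator. By (A.1) their diagonal kernels differ by $O(e^{-\tau^2/Ct})$, so the integral defining $k(t)$ converges. Together with (A.2), this shows that $k(t)$ decays exponentially. The same comparison with the strip, applied to first derivatives of the kernel, justifies the step from (3.3) to (3.4).

Now put $k_T(t)=\mathrm{Tr}\,e^{-tB_T}-\mathrm{Tr}\,e^{-tF_T}$. On the first half of the doubled surface both kernels approximate that of $\Delta_0$. On the second half they approximate those of $\Delta_0$ and $\Delta_1$. In each case the operators agree within a distance of order $T$. The area is $O(T)$, so (A.1) and (A.2) give

$$|k_T(t)-k(t)|\le\begin{cases}CT\,e^{-T^2/Ct},&t\le T,\\[2pt]CT\,e^{-ct},&t\ge T.\end{cases}$$

The Mellin transform of $k_T-k$ is therefore entire, and $\int_0^\infty|k_T-k|\,dt/t\to0$ as $T\to\infty$. By the definition of the zeta determinant, $\ln(\det F_T/\det B_T)$ is the right side of (3.2) with $k_T$ in place of $k$. Since $1/\Gamma(s)=s+O(s^2)$, the two expressions differ by $\int_0^\infty(k_T-k)\,dt/t$. This proves (3.2).

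## Appendix B. The integrals $I_{jk}$

Summing the geometric series, and substituting $\sigma\to\pi-\sigma$ in the definition of $P_j$, we find

$$P_j'(\sigma)=-\frac{2\,e^{i(2\theta_j-1)\sigma}}{\sin\sigma},\qquad P_j(\pi-\sigma)=e^{2\pi i\theta_j}\,\bar P_j(\sigma). \tag{B.1}$$

As $\sigma\to0$, the positive and negative $\lambda$ contribute $\pi/2$ and $-\pi/2$ to $\mathrm{Im}\,P_j$. Hence $\mathrm{Im}\,P_j=O(\sigma)$ and $\mathrm{Re}\,P_j=O(\ln\sigma)$. The integrand of $I_{jk}$ is $O(\ln\sigma)$ there.

If $e^{2\pi i(\theta_j-\theta_k)}=\pm1$, the second relation in (B.1) shows that the integrand is multiplied by the same sign under $\sigma\to\pi-\sigma$. The integral therefore converges at both ends, and it vanishes for $\theta_j-\theta_k=\pm\frac12$.

For equal angles write $P=e^{2i\theta\sigma}(U+iV)$, with $U$ and $V$ real. Then

$$U+iV=\sum_{l\in\mathbb Z}a_l\,e^{2il\sigma},\qquad a_l=\frac1{|l+\theta|}.$$

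The Fourier coefficients of $U$ are $\frac12(a_l+a_{-l})$, and those of $V'$ are $l(a_l-a_{-l})$. Both sequences are square summable. The product $UV$ vanishes at both endpoints, so we can integrate by parts and apply Parseval's identity:

$$\begin{aligned}I&=2\theta\int_0^\pi(U^2+V^2)\,d\sigma+2\int_0^\pi UV'\,d\sigma\\&=2\pi\lim_{N\to\infty}\sum_{|l|\le N}(\theta+l)\,a_l^2=2\pi^2\cot\pi\theta .\end{aligned}$$

This proves (4.8).
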